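\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\bookbox}[1]{\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}}

\title{The computational price of imperfect monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

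\begin{document}
\maketitle

\begin{abstract}
We study what polynomial-time forecasters can achieve in finite games with
imperfect monitoring, when regret is measured against Rustichini's benchmark.
A forecaster that solves one matrix game per round attains the optimal
worst-case rates: $n^{-1/3}$ in general, and $n^{-1/2}$ when the signals depend
only on the outcome. Our main result is that efficient forecasters cannot beat
these rates even in some games that are statistically trivial. If one-way
functions exist, there are explicitly tabulated three-action games in which the
optimal cumulative regret is bounded, while every polynomial-size forecaster
suffers cumulative regret $n^{2/3}$, both up to a fixed polynomial in the size
of the game. We also prove that a single polynomial-time algorithm can match
the minimax regret of every game, with a polynomial slowdown, if and only if
$\NP\subseteq\BPP$.
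\end{abstract}

\section{Introduction}

In a sequential decision problem, a forecaster repeatedly picks an action and
earns a reward that also depends on an outcome picked by the environment. If
the outcomes are revealed, simple strategies do as well in the long run as the
best fixed action; this is the theorem of Hannan \cite{Han57}, and
\cite{CeLu06} surveys the theory built on it. Under \emph{imperfect monitoring}
the forecaster sees only a feedback signal, and the best fixed action may be
out of reach. Rustichini \cite{Rus99} identified the right target: the best
reward that can be guaranteed against all outcome distributions that generate
the same signals as the true one. He proved, non-constructively, that this
target is attainable.

Lugosi, Mannor, and Stoltz \cite{LMS08} set out to attain it by efficient
computation. Their forecasters run in polynomial time. Up to logarithms, their
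per-round regret after $n$ rounds is of order $n^{-1/4}$ when the signals
depend only on the outcome, and $n^{-1/5}$ in general. They left open whether
these rates can be improved. The optimal worst-case rates are now known to be
$n^{-1/2}$ and $n^{-1/3}$, by work of Perchet \cite{Per11} and Kwon and Perchet
\cite{KwPe17}; see also Mannor, Perchet, and Stoltz \cite{MPS14}. Lattimore
\cite{Lat22} then characterized the optimal exponent of each individual game
and gave a forecaster that attains it. These later methods work with a
decomposition of the problem into linear pieces, and the number of pieces can
be exponential in the size of the game.

The goal of this paper is to decide whether efficiency and optimality can be
had together. For the classical regret with deterministic signals they can: the
optimal rate of a game is found by linear programming and is attained by
efficient forecasters, see Bart\'ok, Foster, P\'al, Rakhlin, and Szepesv\'ari
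\cite{BFPRS14} and Lattimore and Szepesv\'ari \cite{LaSz20}. For Rustichini's
regret we obtain three answers.

First, the worst-case rates are attainable in polynomial time
(Theorem~\ref{th:eff}). The bounds involve only the number of actions and the
Lipschitz constant $L$ of \cite{LMS08}.

Second, these bounds are a computational barrier (Theorem~\ref{th:gap}).
Assuming that one-way functions exist, we construct games of polynomial size
with the following per-round regrets. Fixed polynomial factors in the size of
the game are omitted.
\begin{center}
\begin{tabular}{lcc}
feedback signals & best forecaster & best efficient forecaster\\ \hline
random, depending only on the outcome & $O(1/n)$ & $\Theta(\min\{1,Ln^{-1/2}\})$\\
random, depending on action and outcome & $O(1/n)$ & $\Theta(\min\{1,L^{2/3}n^{-1/3}\})$\\
deterministic, depending on action and outcome & $O(n^{-1/2})$ & $\Theta(n^{-1/3})$
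\end{tabular}
\end{center}
The lower bounds hold at every polynomial horizon, against i.i.d.\ outcomes,
and after unlimited preprocessing of the game. The same construction shows that
finding the optimal rate of a given game is NP-hard (Corollary~\ref{cor:class}).

Third, a polynomial-time algorithm that matches the minimax regret of every
game, with a polynomial slowdown, exists if and only if $\NP\subseteq\BPP$
(Theorem~\ref{th:iff}).

The mechanism behind the barrier is as follows. In our games the optimal action
is determined by signals that cost nothing, but these signals form a
cryptographic commitment to that action. An efficient forecaster has to fall
back on other signals, which are faint or expensive. The difficulty lies in
keeping the game statistically easy, since the environment may use any sequence
of outcomes and not only those that describe a valid commitment.

Gaps between statistical and computational complexity are known in other
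learning problems, see for instance \cite{Ser00,DLS13}, and Kosoy and Pathak
\cite{KoPa26} recently proved hardness results for robust bandits. Those
results concern large hypothesis classes with short descriptions. Here all
actions, outcomes, and signals are listed in the input. Mannor and Tsitsiklis
\cite{MaTs09} showed that deciding approachability is NP-hard, but Rustichini's
target is always attainable, and our question is how fast. To our knowledge, no
gap was previously known for this problem.

Section~\ref{sec:setup} describes the model and Section~\ref{sec:eff} gives the
efficient forecaster. Section~\ref{sec:barrier} states the barrier and reduces
it to the existence of games with three properties. Sections~\ref{sec:random}
and~\ref{sec:det} construct such games, with random and with deterministic
signals. Section~\ref{sec:iff} proves the equivalence with $\NP\subseteq\BPP$.

\section{Problem setup, notation}\label{sec:setup}

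A game $G$ consists of $N$ actions, $M$ outcomes, a finite set $\cS$ of
signals, rewards $r(i,j)\in[0,1]$, and distributions $H(i,j)$ on $\cS$. At
round $t$ the environment secretly picks an outcome $J_t$, possibly as a
randomized function of the past. The forecaster then draws an action $I_t$,
earns $r(I_t,J_t)$ without seeing it, and observes a signal
$s_t\sim H(I_t,J_t)$.

Both $r$ and $H$ are extended linearly to distributions $p$ on actions and $q$
on outcomes. We write $H_q=(H(1,q),\ldots,H(N,q))\in\R^{N|\cS|}$, and $H_j$
when $q$ is concentrated on $j$. If the signals depend only on the outcome,
$H_q\in\R^{|\cS|}$ denotes the common value of these components. For
$\Delta$ of the form $H_q$, let
\begin{equation}\label{eq:phi}
\rho(p,\Delta)=\min_{q:\,H_q=\Delta}r(p,q),\qquad
\phi(\Delta)=\max_p\rho(p,\Delta)=\min_{q:\,H_q=\Delta}\max_i r(i,q).
\end{equation}
The last equality is the minimax theorem. The function $\phi$ is convex. With
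$\ol q_n$ the empirical distribution of $J_1,\ldots,J_n$, the per-round regret
is
\[
R_n=\phi(H_{\ol q_n})-\frac1n\sum_{t=1}^n r(I_t,J_t).
\]
The minimax regret $R_n^\star(G)$ is the infimum over forecasters of the
supremum over environments of $\E R_n$. If the outcomes are i.i.d.\ with law
$q$, Jensen's inequality gives
\begin{equation}\label{eq:iid}
\E R_n\ge\frac1n\,\E\sum_{t=1}^n\bigl(\phi(H_q)-r(I_t,q)\bigr).
\end{equation}
As in \cite{LMS08}, $L\ge1$ denotes a Lipschitz constant of all the functions
$\rho(p,\cdot)$, and hence of $\phi$, for the Euclidean norm.

\begin{example}\label{ex:xor}
An outcome is a pair of bits, action $i\in\{1,2\}$ reveals the $i$-th bit, and
either action earns $1$ if the bits differ and $0$ otherwise. If $\Delta_i$ is
the probability that the $i$-th bit equals $1$, then
$\rho(p,\Delta)=|\Delta_1-\Delta_2|$. Our games are built from absolute values
of this kind. The example also shows that $\rho(p,\cdot)$ need not be linear
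for deterministic signals, contrary to the lemma in Section~7 of the arXiv
version of \cite{LMS08}. Theorem~\ref{th:eff} gives the $n^{-1/3}$ rate stated
there without using linearity.
\end{example}

An algorithm receives a game as its two tables $r$ and $H$, with rational
entries, and $|G|$ is the number of bits in these tables. In lower bounds we
allow more. A forecaster has \emph{size} at most $Q$ over $n$ rounds if its
actions are computed, from the past signals and a string of fair random bits,
by a Boolean circuit with at most $Q$ gates. The circuit may depend on $G$ and
$n$ in any way. Algorithms round real numbers to polynomially many bits, which
causes exponentially small errors. \emph{One-way functions} are understood to
be secure against polynomial-size circuits.

\section{An efficient forecaster for all games}\label{sec:eff}

The forecaster is given in Figure~\ref{fig:eff}. Its saddle-point step is
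adapted from the response-based approachability strategy of Bernstein and
Shimkin \cite{BeSh15}, which we run on estimated signal distributions. The
estimates are those of \cite{LMS08}. If the signals depend only on the outcome,
set
\[
\wh h_t=\delta_{s_t},\qquad \eps_n=Ln^{-1/2},\qquad \gamma=0,\qquad \nu=2,
\]
where $\delta_s$ is the point mass at $s$. In general, set
\[
\wh h_t=\Bigl(\frac{\I\{I_t=i\}}{p_{i,t}}\,\delta_{s_t}\Bigr)_{i\le N},\qquad
\eps_n=(LN)^{2/3}n^{-1/3},\qquad\gamma=\eps_n,\qquad \nu=2N^2/\gamma .
\]
We assume $\eps_n\le1$, since otherwise the bounds below are trivial.

\begin{figure}[ht]
\bookbox{
\textbf{Parameters:} $L$, $\gamma$, and $\eta=L/\sqrt{\nu n}$.\quad
\textbf{Initialization:} $y_1=0$.

\smallskip
For each round $t=1,\ldots,n$,
\begin{enumerate}
\item find a saddle point $(\wt p_t,q_t)$ of the $N\times M$ matrix game
$r(i,j)-y_t\cdot H_j$, where the row player maximizes;
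\item draw $I_t$ from $p_t=(1-\gamma)\wt p_t+\gamma(1/N,\ldots,1/N)$;
\item let $y_{t+1}$ be the projection of $y_t+\eta(\wh h_t-H_{q_t})$ on the
Euclidean ball of radius $L$.
\end{enumerate}}
\caption{A forecaster that solves one linear program per round.}\label{fig:eff}
\end{figure}

\begin{theorem}\label{th:eff}
In every game and against every environment, the forecaster of
Figure~\ref{fig:eff} satisfies $\E R_n\le4\eps_n$. Moreover, with probability
at least $1-\delta$, $R_n\le C\eps_n\sqrt{\ln(8/\delta)}$, where $C$ is a
universal constant.
\end{theorem}

\begin{proof}
Let $d_t=\wh h_t-H_{q_t}$ and $\xi_t=\wh h_t-H_{J_t}$. The saddle-point
property and \eqref{eq:phi} give
\[
r(\wt p_t,J_t)-y_t\cdot H_{J_t}\ \ge\ \max_i r(i,q_t)-y_t\cdot H_{q_t}
\ \ge\ \phi(H_{q_t})-y_t\cdot H_{q_t}.
\]
Since $\phi$ is convex and Lipschitz,
$n\phi(H_{\ol q_n})\le\sum_t\phi(H_{q_t})+L\|\sum_t(d_t-\xi_t)\|_2$. The
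standard bound for online gradient ascent \cite{Zin03} is
$L\|\sum_td_t\|_2-\sum_ty_t\cdot d_t\le L^2/(2\eta)+(\eta/2)\sum_t\|d_t\|_2^2$.
Combining these three inequalities,
\begin{equation}\label{eq:effmain}
nR_n\le\frac{L^2}{2\eta}+\frac\eta2\sum_t\|d_t\|_2^2
+L\Bigl\|\sum_t\xi_t\Bigr\|_2+\sum_ty_t\cdot\xi_t+\gamma n
+\sum_t\bigl(r(p_t,J_t)-r(I_t,J_t)\bigr).
\end{equation}
Given the past and $J_t$, the vector $\xi_t$ is centered, and $\|\xi_t\|_2^2$
and $\|d_t\|_2^2$ have expectation at most $\nu$. Indeed, $\xi_t$ and $d_t$ are
differences of nonnegative vectors, and in the general case
$\E\|\wh h_t\|_2^2\le N^2/\gamma$ and $\|H_q\|_2^2\le N$. In both cases
$L\sqrt{\nu/n}=\sqrt2\,\eps_n$, so
$\E R_n\le2L\sqrt{\nu/n}+\gamma\le4\eps_n$.

For the second claim let $z=\ln(8/\delta)$, and assume $\eps_n^2z\le1$, since
$R_n\le1$. Both $\|\xi_t\|_2$ and $\|d_t\|_2$ are at most $a$, where $a^2=\nu$
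in the first case and $a^2=\nu/\gamma$ in the second. In both cases
$a^2z\le\nu n$. We use Bernstein's inequality in Hilbert spaces \cite{Pin94}: a
martingale with increments of norm at most $a$, whose conditional second
moments sum to at most $V$, has norm $O(\sqrt{Vz}+az)$ with probability at
least $1-2e^{-z}$. Apply it to the four random sums in \eqref{eq:effmain},
after centering the first one. With probability at least $1-\delta$, the first
sum is $O(\nu n)$, and each of the other three terms is $O(L\sqrt{\nu nz})$.
\end{proof}

\section{The computational barrier}\label{sec:barrier}

\begin{theorem}\label{th:gap}
Assume that one-way functions exist. There is a polynomial $P$ such that, for
every integer $k\ge1$ and rational $\lambda\in(0,1]$, there are games
\begin{itemize}
\item $G_1$, with two actions and random signals depending only on the outcome;
\item $G_2$, with three actions and random signals;
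\item $G_3$, with deterministic binary signals (for this game $\lambda=1$);
\end{itemize}
each having rewards in $\{0,\frac12,1\}$, at most $P(k)$ actions, outcomes and
signals, and $L\le P(k)/\lambda$, for which the following holds.
\begin{enumerate}
\item[(i)] Each game has a forecaster that guarantees, against every
environment and with probability at least $1-\delta$,
\[
\sup_{n}\,nR_n\le P(k)\ln(2/\delta)\ \text{ in $G_1$ and $G_2$},\qquad
R_n\le P(k)\sqrt{\ln(2/\delta)/n}\ \text{ in $G_3$ (for each $n$)}.
\]
\item[(ii)] Let $Q$ be any polynomial and let $k\ge k_0(Q)$. For all $\lambda$,
all $n\le Q(k)$, and every forecaster of size at most $Q(k)$, some i.i.d.\
environment forces
\[
\E R_n\ge\frac{\min\{1,(\lambda^2n)^{-\alpha}\}}{P(k)},
\]
where $\alpha=1/2$ in $G_1$ and $\alpha=1/3$ in $G_2$ and $G_3$.
\end{enumerate}
\end{theorem}

\begin{remark}
The polynomial $P$ does not depend on $Q$. Take $G_2$ with $\lambda=1$ and
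$n=k^A$ for a large constant $A$. The optimal cumulative regret is then
$n^{O(1/A)}$, while efficient forecasters suffer $n^{2/3-O(1/A)}$. For every
$\lambda$, part (ii) matches Theorem~\ref{th:eff} up to a polynomial in $k$.
For $\lambda=2^{-k}$, efficient forecasters have per-round regret at least
$1/P(k)$ at all polynomial horizons, although (i) is unchanged.
\end{remark}

\subsection{From circuits to linear measurements}

Throughout, $\beta\in\{+,-\}$ is identified with $\pm1$. A \emph{pair} consists
of two Boolean circuits $C_+(u,w)$ and $C_-(u,w)$. Let $\cU_\beta$ be the set
of strings $u$ such that $C_\beta(u,w)=1$ for some $w$. The pair is
\emph{disjoint} if $\cU_+\cap\cU_-=\emptyset$, as in Grollmann and Selman
\cite{GrSe88}.

For a finite set $E$ partitioned into $E_+,E_-,E_0$, and for $x\in\R^E$, let
\[
D_\beta(x)=\|x_{E_\beta}\|_1-\|x_{E\setminus E_\beta}\|_1 .
\]
Thus $D_\beta(x)>0$ when most of the mass of $x$ lies in $E_\beta$. The next
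lemma turns a disjoint pair into linear measurements that determine $\beta$ for
\emph{every} such vector. Part (b) is a form of the null space property of
compressed sensing \cite{CDD09}. The proof is in the appendix.

\begin{lemma}\label{lem:W}
From a pair one can compute in polynomial time a set
$E=E_+\cup E_-\cup E_0$ of cardinality $m$, a matrix
$W\in\{0,\pm1\}^{E\times E}$, and a polynomial-time map
$u\mapsto b(u)\in\{0,\pm1\}^E$, supported on the nonzero rows of $W$, such that
\begin{enumerate}
\item[(a)] if $u\in\cU_\beta$, there is an $x$ with $Wx=b(u)$,
$\|x\|_\infty\le2$, and $D_\beta(x)=1$;
\item[(b)] if the pair is disjoint, then
$D_+(x)+D_-(x')\le\|W(x-x')\|_1$ for all $x,x'\in\R^E$.
\end{enumerate}
\end{lemma}

For $(x,\sigma)\in\R^E\times\R$ define
\[
F_\beta(x,\sigma)=\max\bigl\{\|x\|_1,\ \beta\sigma+2\|x_{E_\beta}\|_1\bigr\}
=\|x\|_1+\bigl(\beta\sigma+D_\beta(x)\bigr)^+ .
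\]
The first expression shows that $F_\beta$ is convex and positively homogeneous,
hence subadditive. We also use the identity
\begin{equation}\label{eq:c}
\beta\sigma+D_\beta(x)=\beta c-\|x_{E_0}\|_1,\qquad\text{where }
c=\sigma+\|x_{E_+}\|_1-\|x_{E_-}\|_1 .
\end{equation}
Call $(x,\sigma)$ an \emph{atom} if $x$ is zero or a signed unit vector
$\pm e_\ell$, if $\sigma\in\{-1,0,1\}$, and if $\sigma=-\beta$ whenever
$x=\pm e_\ell$ with $\ell\in E_\beta$. At an atom, $F_\beta$ equals $1$ if
$x\ne0$ or $\sigma=\beta$, and $0$ otherwise.

\begin{lemma}\label{lem:atoms}
If $\max_\beta F_\beta(x,\sigma)\le1$, there is a random atom $(\wt x,\wt\sigma)$
with mean $(x,\sigma)$ such that $\Pr(\wt x\ne0)=\|x\|_1$,
$\E F_\beta(\wt x,\wt\sigma)=F_\beta(x,\sigma)$ for both $\beta$, and
$\Pr(\wt\sigma=-\beta)=\|x_{E_\beta}\|_1$ for at least one $\beta$.
\end{lemma}

\begin{proof}
Let $\wt x=\operatorname{sign}(x_\ell)e_\ell$ with probability $|x_\ell|$, and
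$\wt x=0$ otherwise. When $\ell\in E_+\cup E_-$, the value of $\wt\sigma$ is
forced. Let $d=\|x_{E_0}\|_1$ and let $\beta_0$ be the sign of $c$ in
\eqref{eq:c}, arbitrary if $c=0$. Put $\wt\sigma=\beta_0$ on a part of
probability $\min\{|c|,d\}$ of the event $\{\ell\in E_0\}$, and on a part of
probability $(|c|-d)^+$ of the event $\{\wt x=0\}$. The latter is possible
because $\|x\|_1+(|c|-d)^+=F_{\beta_0}(x,\sigma)\le1$. Put $\wt\sigma=0$
elsewhere. Then $\E\wt\sigma=c-\|x_{E_+}\|_1+\|x_{E_-}\|_1=\sigma$ and
$\E F_\beta(\wt x,\wt\sigma)=\|x\|_1+(\beta c-d)^+=F_\beta(x,\sigma)$. The last
property holds for $\beta=\beta_0$.
\end{proof}

\subsection{Games that encode a pair}

Fix $\theta\ge0$ and $\lambda\in(0,1]$. For
$v=(x,\sigma,\tau)\in\R^E\times\R\times\R$ let
\[
\Phi_\beta(v)=F_\beta(x,\sigma-\beta\theta\tau)
=\|x\|_1+\bigl(\beta\sigma-\theta\tau+D_\beta(x)\bigr)^+ .
\]
This function is again positively homogeneous and subadditive.

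We consider games in which each action has a \emph{type} in $\{+,-,0\}$, with
both $+$ and $-$ present. Each outcome $j$ carries a vector
$v_j=(x_j,\sigma_j,\tau_j)$ and two \emph{gains} $g_\pm(j)\in[0,1]$. Actions of
type $\beta$ earn $(1+g_\beta(j))/2$, and actions of type $0$ earn $0$. We
extend $v$ and $g_\beta$ linearly to distributions, and call $q$ \emph{tight} if
$g_\beta(q)=\Phi_\beta(v_q)$ for both $\beta$.

\begin{definition}
Such a game \emph{encodes} the pair if the following three properties hold.
\begin{enumerate}
\item[(E1)] $g_\beta(j)\ge\Phi_\beta(v_j)$ for all $j$ and $\beta$.
\item[(E2)] $H_q$ determines $v_q$, and for every $q$ there is a tight $q'$
with $H_{q'}=H_q$.
\item[(E3)] There are distributions $K_{u,\eps}(i)$ on $\cS$, computable in
polynomial time from the pair, $u$, and $\eps\in(0,1]$, with this property. If
$u\in\cU_\beta$, some tight $q$ satisfies
\[
\Phi_\beta(v_q)-\Phi_{-\beta}(v_q)=\frac{\eps}{8m},\qquad
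\mathrm{KL}\bigl(H(i,q),K_{u,\eps}(i)\bigr)\le\lambda^2\eps^2
\quad\text{for all }i.
\]
If the game has actions of type $0$, then moreover $H(i,q)=K_{u,\eps}(i)$ for
all actions $i$ of type $\pm$.
\end{enumerate}
\end{definition}

By (E1) and convexity, $g_\beta(q)\ge\Phi_\beta(v_q)$ for every $q$. Together
with (E2) this gives
\begin{equation}\label{eq:value}
\rho(p,H_q)=\sum_{\beta}p(\beta)\,\frac{1+\Phi_\beta(v_q)}2,\qquad
\phi(H_q)=\frac{1+\max_\beta\Phi_\beta(v_q)}2,
\end{equation}
where $p(\beta)$ is the mass that $p$ puts on actions of type $\beta$.

The first consequence is that, for a disjoint pair, the forecaster only needs
to estimate $Wx$ and $\sigma$. Write
$V_t=\sum_{t'\le t}v_{J_{t'}}=(X_t,\Sigma_t,T_t)$. Suppose that after round $t$
the forecaster has estimates $\wh b_t$ of $WX_t$ and $\wh\sigma_t$ of
$\Sigma_t$, both zero for $t=0$. Let
\[
\err_t=\|\wh b_t-WX_t\|_1+|\wh\sigma_t-\Sigma_t|,\qquad
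\psi_\beta(b)=\sup_{x\in\R^E}\bigl\{D_\beta(x)-\|Wx-b\|_1\bigr\}.
\]

\begin{proposition}\label{prop:easy}
Let the game encode a disjoint pair. At round $t+1$, play an action of type $+$
if $\wh\sigma_t+\psi_+(\wh b_t)>0$, and an action of type $-$ otherwise. Then,
for every sequence of outcomes and every $n$,
\[
2nR_n\le1+\max_{0\le t<n}(\err_t-\theta T_t)^+ .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:W}(b), $\psi_+(b)+\psi_-(b)\le0$ for all $b$. Hence, for
either $\beta$, if the type played at round $t+1$ is not $\beta$, then
$\beta\wh\sigma_t+\psi_\beta(\wh b_t)\le0$. By the definition of $\psi_\beta$,
this implies $\beta\Sigma_t+D_\beta(X_t)\le\err_t$, and so
\begin{equation}\label{eq:switch}
\Phi_\beta(V_t)\le\|X_t\|_1+(\err_t-\theta T_t)^+ .
\end{equation}
By \eqref{eq:value}, $2nR_n$ equals $\max_\beta\Phi_\beta(V_n)$ minus the total
gain of the forecaster. Fix $\beta$. If type $\beta$ is always played, the total
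gain is at least $\Phi_\beta(V_n)$, by (E1) and subadditivity. Otherwise let
$t+1\le n$ be the last round at which it is not played. Then
\[
\Phi_\beta(V_n)\le\Phi_\beta(V_t)+1+\sum_{t'=t+2}^ng_\beta(J_{t'}).
\]
The last sum is the gain of the forecaster after round $t+1$. Its gain in the
first $t$ rounds is at least $\|X_t\|_1$, because $g_\pm(j)\ge\|x_j\|_1$. Now
apply \eqref{eq:switch}.
\end{proof}

The second consequence is that a good forecaster tells $\cU_+$ from $\cU_-$.
Let $\alpha=1/3$ if the game has actions of type $0$, and $\alpha=1/2$
otherwise. Let $\eps$ be the largest power of $1/2$ that is at most
$\frac18\min\{1,(\lambda^2n)^{-\alpha}\}$. Given a forecaster and a string $u$,
define the following \emph{test}. Run the forecaster for $n$ rounds, answering
action $i$ by a signal drawn from $K_{u,\eps}(i)$. Stop with an arbitrary output
as soon as more than $\eps n$ actions of type $0$ have been chosen, without
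answering the last one. Otherwise output $+$ if more than $n/2$ actions have
type $+$, and $-$ if not.

\begin{proposition}\label{prop:hard}
Let the game encode a pair, disjoint or not. If the forecaster has
$\E R_n\le\eps/(480m)$ against all i.i.d.\ environments, then for every
$u\in\cU_\beta$ the test outputs $\beta$ with probability at least $4/5$.
\end{proposition}

\begin{proof}
Let the outcomes be i.i.d.\ with the law $q$ of (E3), and let $n_+,n_-,n_0$
count the actions of each type. Since $q$ is tight, \eqref{eq:iid} and
\eqref{eq:value} give
\begin{equation}\label{eq:counts}
n\,\E R_n\ge\E\Bigl[\frac{n_0}2+\frac{\eps}{16m}\,n_{-\beta}\Bigr].
\end{equation}
Apply the stopping and output rules of the test to this real interaction. If
the output is not $\beta$, then either $n_0>\eps n$, or $n_0\le n/8$ and
$n_{-\beta}\ge3n/8$. In both cases the bracket in \eqref{eq:counts} is at least
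$\eps n/(48m)$. So this event has probability at most $1/10$.

By the chain rule, the relative entropy between the stopped real interaction
and the stopped simulation is at most $n\lambda^2\eps^2$ if there are no actions
of type $0$, and at most $\eps n\cdot\lambda^2\eps^2$ otherwise. In both cases
it is at most $1/64$. By Pinsker's inequality, the total variation distance is
less than $1/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
We use the commitment scheme of Naor \cite{Nao91}. By \cite{HILL99}, one-way
functions yield a pseudorandom generator: a polynomial-time map
$\Gamma:\{0,1\}^k\to\{0,1\}^{3k}$ whose output on a uniform input cannot be
distinguished from a uniform string, with non-negligible advantage, by circuits
of polynomial size. Fix $z\in\{0,1\}^{3k}$ different from the at most $2^{2k}$
strings $\Gamma(w)\oplus\Gamma(w')$. The circuits that check $u=\Gamma(w)$ and
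$u=\Gamma(w)\oplus z$ form a disjoint pair, and $m$ is polynomial in $k$.

Propositions~\ref{prop:random} and~\ref{prop:det} below give games
$G_1,G_2,G_3$ that encode this pair, have the stated sizes and Lipschitz
constants, and satisfy (i). Choose $P(k)\ge7680m$ large enough for these
claims.

Suppose that (ii) fails for infinitely many $k$. For these $k$,
Proposition~\ref{prop:hard} applies to a forecaster of polynomial size with a
polynomial horizon. Since $\eps$ has $O(\log n)$ bits, the test is implemented,
up to a negligible error, by a randomized circuit of polynomial size. For
uniform $w$, it outputs $+$ with probability at least $3/4$ on $\Gamma(w)$, and
at most $1/4$ on $\Gamma(w)\oplus z$. But both strings are indistinguishable
from a uniform string, a contradiction.
\end{proof}

\section{Random feedback signals}\label{sec:random}

Let $\theta=1/(8m)$. There is one \emph{idle} outcome, with $v_j=0$ and zero
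gains. Each atom $(x,\sigma)$ gives two \emph{active} outcomes, with vectors
$(x,\sigma\pm\theta,1)$ and gains $g_\beta=F_\beta(x,\sigma)$.

Let $\ol E=E\cup\{\star\}$, and put $\pi_a(v)=(Wx)_a$ for $a\in E$ and
$\pi_\star(v)=\sigma/2$. Note that $|\pi_a(v_j)|\le\tau_j$. The signals are a
blank $\bot$, \emph{public} signals $(a,\omega)$ with $a\in\ol E$, and
\emph{faint} signals $[\ell,\omega]$ with $\ell\in E$, where
$\omega\in\{+,-\}$. Under $H(i,j)$ their probabilities are
\begin{equation}\label{eq:signals}
\bot:\ \frac{1-\tau_j}2,\qquad
(a,\omega):\ \frac{\tau_j+\omega\,\pi_a(v_j)}{4(m+1)},\qquad
[\ell,\omega]:\ \frac{1+\omega\lambda_i\,x_{j,\ell}}{4m}.
\end{equation}
The game $G_1$ has two actions $+$ and $-$, with $\lambda_+=\lambda_-=\lambda$.
The game $G_2$ has three actions $+,-,0$, with $\lambda_+=\lambda_-=0$ and
$\lambda_0=\lambda$. Each action is its own type.

\begin{proposition}\label{prop:random}
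The games $G_1$ and $G_2$ encode the pair. They have $O(m)$ outcomes and
signals, and $L=O(m^2/\lambda)$. If the pair is disjoint, there is a forecaster
such that, against every environment, with probability at least $1-\delta$,
\[
\sup_n\,nR_n\le\frac12+32m(m+1)^4\ln\frac{2(m+1)}\delta .
\]
\end{proposition}

\begin{proof}
Property (E1) holds because $F_\beta(x,\sigma)$ is nondecreasing in
$\beta\sigma$.

We claim that every $v=(x,\sigma,\tau)$ with
$\max_\beta\Phi_\beta(v)\le\tau\le1$ equals $v_q$ for a tight $q$. If $\tau=0$
then $v=0$. Otherwise, by mixing with the idle outcome, we may assume
$\tau=1$. Let $\sigma'$ be the point of $[\sigma-\theta,\sigma+\theta]$ closest
to $\|x_{E_-}\|_1-\|x_{E_+}\|_1$. Replacing $\sigma$ by $\sigma'$ changes $c$ in
\eqref{eq:c} into $\operatorname{sign}(c)(|c|-\theta)^+$. Hence
$F_\beta(x,\sigma')=\Phi_\beta(v)$ for both $\beta$. Draw the random atom of
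Lemma~\ref{lem:atoms} for $(x,\sigma')$, and add to its second component an
independent shift $\pm\theta$ with mean $\sigma-\sigma'$. The resulting law on
outcomes proves the claim.

Every $v_q$ satisfies the hypothesis of the claim, since
$\Phi_\beta(v_q)\le g_\beta(q)\le\tau_q$. By \eqref{eq:signals}, $H_q$ and $v_q$
determine each other. This proves (E2). Each coordinate of $v_q$ is an affine
function of at most two coordinates of $H_q$, with coefficients $O(m/\lambda)$.
Also $\Phi_\beta$ is $2$-Lipschitz for $\|\cdot\|_1$. So \eqref{eq:value} gives
the bound on $L$.

For (E3), take $x$ from Lemma~\ref{lem:W}(a), so that $\|x\|_1\le2m$ and
$D_{-\beta}(x)\le-1$. Let $v=\eps\,(x/(4m),0,1)$. Then
\[
\Phi_{-\beta}(v)=\frac{\eps\|x\|_1}{4m},\qquad
\Phi_\beta(v)=\Phi_{-\beta}(v)+\frac\eps{8m}\le\eps ,
\]
so $v=v_q$ for a tight $q$. The probabilities of the blank and public signals
under $q$ depend only on $\eps$ and $Wx=b(u)$. Let $K_{u,\eps}(i)$ have these
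probabilities and give mass $1/(4m)$ to each faint signal. Bounding relative
entropy by the chi-square divergence,
\[
\mathrm{KL}\bigl(H(i,q),K_{u,\eps}(i)\bigr)
\le\sum_{\ell,\omega}\frac1{4m}\Bigl(\frac{\lambda_i\eps x_\ell}{4m}\Bigr)^2
\le\lambda_i^2\eps^2 .
\]

Finally, we apply Proposition~\ref{prop:easy}. Estimate $\pi_a(V_t)$ by a sum
to which $2(m+1)\omega$ is added whenever the signal $(a,\omega)$ is received.
These sums give $\wh b_t$ and $\wh\sigma_t/2$. The error $Z_{t,a}$ of the
$a$-th sum is a martingale. Its increment vanishes in idle rounds, and lies in
an interval of length $4(m+1)$ in active rounds, whose number is $T_t$. By
Hoeffding's lemma, $\exp(\pm\zeta Z_{t,a}-2\zeta^2(m+1)^2T_t)$ is a
supermartingale for every $\zeta>0$. By the maximal inequality and a union
bound, with probability at least $1-\delta$, for all $t$,
\[
\err_t\le2\sum_{a\in\ol E}|Z_{t,a}|
\le4\zeta(m+1)^3T_t+\frac{2(m+1)}\zeta\ln\frac{2(m+1)}\delta .
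\]
Choose $\zeta=\theta/(4(m+1)^3)$, so that the first term equals $\theta T_t$.
\end{proof}

\section{Deterministic feedback signals}\label{sec:det}

Here $\theta=0$, $\lambda=1$, and $\tau_j=1$ for all $j$. As in
Example~\ref{ex:xor}, we represent each coordinate as a difference of two bits.
A \emph{mark} is a couple $(a,\omega)$ with $a\in\ol E$ and $\omega\in\{+,-\}$.
To a set $j$ of marks we associate
\[
x_{j,\ell}=\I\{(\ell,+)\in j\}-\I\{(\ell,-)\in j\},\qquad
\sigma_j=\I\{(\star,+)\in j\}-\I\{(\star,-)\in j\}.
\]
The outcomes of $G_3$ are the sets $j$ that involve at most one $\ell\in E$ and
for which $(x_j,\sigma_j)$ is an atom. The gains are
$g_\beta(j)=F_\beta(x_j,\sigma_j)$.

Each action \emph{asks} about a set of marks, and the signal is $1$ if the
outcome meets this set and $0$ otherwise. The $2(m+1)$ \emph{public} sets are
\[
A_{a,\omega}=\{(\ell,\omega W_{a\ell}):W_{a\ell}\ne0\}\quad(a\in E),\qquad
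A_{\star,\omega}=\{(\star,\omega)\}.
\]
For each public set there is one action of type $+$ and one of type $-$ asking
about it. For each mark $(\ell,\omega)$ with $\ell\in E$ there is an action of
type $0$ asking about that mark alone. An outcome meets each of these sets in
at most one mark. Therefore the answer for $A_{a,+}$ minus the answer for
$A_{a,-}$ equals $(Wx_j)_a$ if $a\in E$, and $\sigma_j$ if $a=\star$. Also,
$H_q$ determines the probabilities of all the marks under $q$, and is
determined by them.

\begin{proposition}\label{prop:det}
The game $G_3$ encodes the pair. It has $O(m)$ actions and outcomes, and
$L=O(m)$. If the pair is disjoint, there is a forecaster such that, against
every environment and for each $n$, with probability at least $1-\delta$,
\[
R_n\le\frac1{2n}+(m+1)^2\sqrt{\frac2n\ln\frac{2(m+1)}\delta}.
\]
\end{proposition}

\begin{proof}
Property (E1) is immediate. Let $(\wt x,\wt\sigma)$ be the random atom of
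Lemma~\ref{lem:atoms} for some $(x,\sigma)$. Suppose that numbers
$f(a,\omega)\ge0$ satisfy $f(\ell,+)-f(\ell,-)=x_\ell$,
$f(\star,+)-f(\star,-)=\sigma$, and
\begin{equation}\label{eq:lift}
\sum_{\ell\in E}\max_\omega f(\ell,\omega)\le1,\qquad
0\le f(\star,+)-\Pr(\wt\sigma=1)\le\Pr(\wt\sigma=0).
\end{equation}
Then they are the mark probabilities of a tight distribution. To see this,
write each nonzero coordinate of the atom with a single mark. On disjoint parts
of $\{\wt x=0\}$, of probabilities $\min_\omega f(\ell,\omega)$, add both marks
of $\ell$. On a part of $\{\wt\sigma=0\}$ of probability
$f(\star,+)-\Pr(\wt\sigma=1)$, add both marks of $\star$. There is room for
these parts by \eqref{eq:lift} and $\Pr(\wt x=0)=1-\|x\|_1$, and the atom is
unchanged.

For (E2), let $f$ be the mark probabilities and $(x,\sigma)$ the mean atom under
an arbitrary $q$. By convexity, $\max_\beta F_\beta(x,\sigma)\le1$. The first
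condition of \eqref{eq:lift} holds because an outcome involves at most one
$\ell$. Since $\sigma_j$ and $\wt\sigma$ have the same mean, the number
$d=q(\sigma_j=-\beta)-\Pr(\wt\sigma=-\beta)$ does not depend on $\beta$. The
definition of atoms gives $q(\sigma_j=-\beta)\ge\|x_{E_\beta}\|_1$ for both
$\beta$, so $d\ge0$ by the last property in Lemma~\ref{lem:atoms}. Hence
\[
0\le f(\star,+)-\Pr(\wt\sigma=1)=q(\text{both marks of }\star)+d
\le q(\sigma_j=0)+2d=\Pr(\wt\sigma=0).
\]
This proves (E2). The bound on $L$ follows from \eqref{eq:value}, because each
coordinate of $(x,\sigma)$ is a difference of two coordinates of $H_q$.

For (E3), take $x$ from Lemma~\ref{lem:W}(a) and let $x'=\eps x/(8m)$. Then
$F_\beta(x',0)=F_{-\beta}(x',0)+\eps/(8m)\le1$. Put
\[
f(\ell,\omega)=\frac1{2m}+\frac{\omega x'_\ell}2,\qquad f(\star,\omega)=\frac12 .
\]
These numbers satisfy \eqref{eq:lift} for $(x',0)$, because
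$|x'_\ell|\le1/(4m)$ and $\wt\sigma$ is centered. Under the resulting tight
$q$, the answer for $A_{a,\omega}$ is $1$ with probability
$|A_{a,\omega}|/(2m)+\omega\eps\,b_a(u)/(16m)$ if $a\in E$, and $1/2$ if
$a=\star$. Let $K_{u,\eps}$ have these probabilities for the actions of type
$\pm$, and probability $1/(2m)$ for those of type $0$. For the latter, the
chi-square divergence is at most $4m(\eps/(8m))^2\le\eps^2$.

Finally, let the forecaster choose its type as in Proposition~\ref{prop:easy}
and ask about a uniformly drawn public set $A_{a,\omega}$. It adds
$2(m+1)\omega s_t$ to its estimate of $(WX_t)_a$, or of $\Sigma_t$ if
$a=\star$. The $m+1$ errors are martingales whose increments lie in intervals
of length $4(m+1)$. By the maximal Hoeffding--Azuma inequality, with
probability at least $1-\delta$,
$\max_{t\le n}\err_t\le(m+1)^2\sqrt{8n\ln(2(m+1)/\delta)}$.
\end{proof}

The next corollary needs no cryptographic assumption. It shows that, unless
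$\mathsf P=\NP$, Rustichini's regret has no efficiently checkable counterpart of
the local observability criterion of \cite{BFPRS14}.

\begin{corollary}\label{cor:class}
For games with deterministic binary signals, it is NP-hard to distinguish
$R_n^\star=O(n^{-1/2})$ from $R_n^\star=\Theta(n^{-1/3})$. For games with three
actions and random signals, it is NP-hard to distinguish $R_n^\star=O(1/n)$ from
$R_n^\star=\Theta(n^{-1/3})$.
\end{corollary}

\begin{proof}
Given a circuit $C$, let $C_+(u,w)=C(w)$, let $C_-$ accept everything, and build
$G_3$ or $G_2$ with $\lambda=1$. If $C$ is unsatisfiable, the pair is disjoint
and Propositions~\ref{prop:det} and~\ref{prop:random} apply. If $C$ is
satisfiable, every $u$ lies in $\cU_+\cap\cU_-$. No test outputs both signs
with probability $4/5$, so Proposition~\ref{prop:hard} gives
$R_n^\star\ge n^{-1/3}/(7680m)$. Theorem~\ref{th:eff} gives the matching upper
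bound.
\end{proof}

\section{Forecasters that are near-optimal in every game}\label{sec:iff}

We now ask for one algorithm that competes with the best forecaster of any game
it is given. No game-dependent constant such as $L$ is allowed in the guarantee.

\begin{theorem}\label{th:iff}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\NP\subseteq\BPP$.
\item[(b)] Some randomized algorithm, given a game $G$ and an integer $n$,
plays $T=T(G,n)$ rounds in total time polynomial in $|G|$ and $n$, and ensures
$\E R_T\le R_n^\star(G)+1/n$ against every environment.
\item[(c)] For some $c<1/2$ and some polynomial $P$, an algorithm of the same
kind ensures $\E R_T\le P(|G|)\,n^c\,(R_n^\star(G)+1/n)$ against i.i.d.\
environments, in all two-action games whose signals depend only on the outcome.
\end{enumerate}
\end{theorem}

Statement (c) covers the choice $T=n$. Hence, unless $\NP\subseteq\BPP$, no
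polynomial-time algorithm comes within a factor $n^{c}$ of the minimax regret
of all games, for any $c<1/2$. Clearly (b) implies (c).

\begin{proof}[Proof that (c) implies (a)]
Let the algorithm run in time $(|G|+n)^A$ for an integer $A\ge1$. Given a
circuit $C$, form the pair of Corollary~\ref{cor:class} and fix any $u$. Let $n$
be a perfect square, chosen below, and put $\kappa=n^{-1/2}$ and
$\lambda=n^{-A}$. Let $G$ be the game $G_1$ in which the gain $g_-(j)$ is
replaced by $(1-\kappa)\|x_j\|_1+\kappa g_-(j)$. Replace $\Phi_-$ by
$(1-\kappa)\|x\|_1+\kappa\Phi_-$ accordingly.

The tight distributions built in Section~\ref{sec:random} satisfy
$\sum_jq_j\|x_j\|_1=\|x_q\|_1$, so they remain tight. Thus (E1), (E2), and
\eqref{eq:value} persist. The new $\Phi_-$ is positively homogeneous,
subadditive, and lies between $\|x\|_1$ and the old one. So the proof of
Proposition~\ref{prop:easy} and the regret bound of
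Proposition~\ref{prop:random} persist as well. In (E3), the difference
$\eps/(8m)$ is multiplied by $\kappa$ if $\beta=-$, and is unchanged if
$\beta=+$. We use (E3) with $\eps=1$ and distinguish two cases.

If $C$ is unsatisfiable, the pair is disjoint, and integrating the tail bound of
Proposition~\ref{prop:random} gives $R_n^\star(G)=O(m^6/n)$. Let the outcomes
follow the law $q$ of (E3) for $\beta=-$. By \eqref{eq:iid}, the expected
fraction of rounds in which the algorithm plays $+$ is at most
$16m\,\E R_T/\kappa=O(m^7)P(|G|)\,n^{c-1/2}$.

If $C$ is satisfiable, we use instead that always playing $+$ has regret at most
$\kappa$, because $\Phi_-(v_q)\le\Phi_+(v_q)+\kappa$ for all $q$. Thus
$R_n^\star(G)\le n^{-1/2}$. Let the outcomes follow the law of (E3) for
$\beta=+$. The expected fraction of rounds in which the algorithm plays $-$ is
at most $16m\,\E R_T\le32mP(|G|)\,n^{c-1/2}$.

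Since $|G|$ is polynomial in $m$ and $\log n$, a sufficiently large fixed power
$n$ of $m$ makes both fractions at most $1/20$. It also ensures $|G|\le n$ and
$T\lambda^2\le(2/n)^A\le1/64$. In both cases the interaction is then within
total variation distance $1/10$ of the simulation in which signals are drawn
from $K_{u,1}$, and this simulation requires no satisfying assignment. Declare
$C$ satisfiable if most simulated actions are $+$. By Markov's inequality, the
answer is correct with probability at least $4/5$.
\end{proof}

For the converse we forecast the signal distribution, and make the forecasts
unbiased with respect to exponentially many tests. This is the method of
defensive forecasting \cite{VTS05}, in the form that combines a no-regret
learner over the tests with an inner equilibrium computation, as in Farina and
Perdomo \cite{FaPe26}. We use two facts from complexity theory. If
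$\NP\subseteq\BPP$, the whole polynomial hierarchy lies in $\BPP$ \cite{Zac88}.
With an $\NP$ oracle, a solution of a satisfiable circuit can be sampled in
polynomial time from a law within any inverse-polynomial total variation
distance of the uniform one \cite{JVV86}.

\begin{proof}[Proof that (a) implies (b)]
Here $H_q$ is always viewed in $\R^{N|\cS|}$. Let $\gamma=1/(8n)$, and let $T$
be chosen below.

\emph{Step 1: a one-round consequence of small minimax regret.}
For every distribution $q^\circ$ on outcomes there is a $p$ such that
\begin{equation}\label{eq:static}
\phi(H_q)-r(p,q)\le R_n^\star+n\|H_q-H_{q^\circ}\|_1\qquad\text{for all }q.
\end{equation}
Indeed, take a forecaster with worst-case expected regret at most
$R_n^\star+\zeta$. Let $p^q$ be its expected empirical distribution of actions
against i.i.d.\ outcomes of law $q$. By \eqref{eq:iid},
$\phi(H_q)-r(p^q,q)\le R_n^\star+\zeta$. The laws of its actions under $q$ and
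under $q^\circ$ are within total variation distance
$n\|H_q-H_{q^\circ}\|_1$, by coupling the signals round by round. So
$p=p^{q^\circ}$ satisfies \eqref{eq:static} up to $\zeta$. Let $\zeta\to0$ and
use compactness.

\emph{Step 2: the tests.}
Let $\cZ$ be the set of distributions on outcomes with denominator $T$, so that
$\ln|\cZ|\le M\ln(T+1)$. By \eqref{eq:phi}, $\phi(H_z)$ is the value of a linear
program in which $z$ appears only on the right-hand side. An optimal dual
solution gives, in polynomial time, a vector $w_z\in\R^M$ with
$w_z\cdot q\le\phi(H_q)$ for all $q$, and with equality at $q=z$. By the minimax
theorem,
\begin{align*}
f_z(p,q^\circ)&:=\min_{\|y\|_\infty\le n}\max_j
\bigl\{w_{z,j}-r(p,j)-y\cdot(H_j-H_{q^\circ})\bigr\}\\
&\phantom{:}=\max_q\bigl\{w_z\cdot q-r(p,q)-n\|H_q-H_{q^\circ}\|_1\bigr\}.
\end{align*}
Let $p(q^\circ)$ be the lexicographically first minimizer of
$\max_{z\in\cZ}f_z(p,q^\circ)$ among the distributions $p$ with denominator
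$8nN$. These distributions form a $\gamma$-net for $\|\cdot\|_1$, so the minimum
is at most $R_n^\star+\gamma$, by \eqref{eq:static}. Let $y_z(q^\circ)$ be the
minimizer $y$ returned by a fixed polynomial-time linear programming algorithm
for $f_z(p(q^\circ),q^\circ)$. Then, for all $z$ and $j$,
\begin{equation}\label{eq:tests}
w_{z,j}-r(p(q^\circ),j)\le R_n^\star+\gamma+y_z(q^\circ)\cdot(H_j-H_{q^\circ}).
\end{equation}

\emph{Step 3: the forecaster.}
At round $t$ it selects a forecast $q_t$ and draws $I_t$ from
$p_t=(1-\gamma)p(q_t)+\gamma(1/N,\ldots,1/N)$. It then forms the general
estimate $\wh h_t$ of Section~\ref{sec:eff}, and gives each $z\in\cZ$ the score
$y_z(q_t)\cdot(\wh h_t-H_{q_t})$. All scores, and all scalar products below, lie
in $[-B,B]$ with $B=2nN/\gamma$.

Recall that exponential weights over $K$ experts, with $T$ reward vectors in
$[-B,B]^K$, have cumulative regret at most $B\sqrt{2T\ln K}$ \cite{CeLu06}. Let
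$\mu_t$ be the exponential weights distribution on $\cZ$ for the scores before
round $t$, and let $\ol y_t(q)=\sum_z\mu_t(z)y_z(q)$.

To select $q_t$, run a separate copy of exponential weights over the $M$
outcomes for $T$ inner steps. At step $l$ it proposes a distribution $q^l$. Draw
a fresh $z^l\sim\mu_t$ and feed it the rewards $j\mapsto y_{z^l}(q^l)\cdot H_j$.
Finally let $q_t=q^l$ for a uniformly drawn $l$. Given the past, $z^l$ is
independent of $q^l$, and $J_t$ is chosen before these draws. The inner regret
bound therefore gives
\begin{equation}\label{eq:inner}
\E\bigl[\ol y_t(q_t)\cdot(\wh h_t-H_{q_t})\bigr]
=\E\bigl[\ol y_t(q_t)\cdot(H_{J_t}-H_{q_t})\bigr]\le B\sqrt{2\ln M/T}.
\end{equation}

Let $\Lambda=B\sqrt{2TM\ln(T+1)}$. By \eqref{eq:inner} and the outer regret
bound, the largest total score has expectation at most $2\Lambda$. For each
$z$, the sum $\sum_ty_z(q_t)\cdot(H_{J_t}-\wh h_t)$ is a martingale with
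increments in $[-B,B]$, so the maximum of these sums over $z$ has expectation at
most $\Lambda$. Now sum \eqref{eq:tests} over the rounds, with $q^\circ=q_t$,
$j=J_t$, and $z=\ol q_T\in\cZ$. Since $\sum_tw_{z,J_t}=T\phi(H_{\ol q_T})$, and
since mixing with the uniform distribution costs at most $\gamma$ per round,
\[
\E R_T\le R_n^\star+2\gamma+3\Lambda/T .
\]
For a suitable $T$ polynomial in $n,N,M$, this is at most $R_n^\star+1/(2n)$.

\emph{Step 4: computation.}
Round the $q^l$ to a fixed polynomial number of bits. This changes the inner
regret by a negligible amount, and \eqref{eq:tests} holds for the rounded
forecasts. Each $f_z$ is computable in polynomial time, so each bit of
$p(q^\circ)$ is a predicate in the polynomial hierarchy. Under (a) it is
computed in randomized polynomial time with exponentially small error.

Once the past values of $q_t$, $p(q_t)$, and $\wh h_t$ are stored, the total
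score of any given $z$ is computable in polynomial time. Up to an exponentially
small relative error, $\mu_t(z)$ is therefore proportional to a polynomial-time
computable integer $\mathrm{wt}(z)$. Sampling from $\mu_t$ reduces to sampling
uniformly a couple $(z,l)$ with $1\le l\le\mathrm{wt}(z)$. Under (a), this takes
polynomial time for any inverse-polynomial accuracy.

There are polynomially many calls to these two procedures. So the algorithm can
be coupled to agree with the forecaster of Step~3 with probability at least
$1-1/(8n)$. As $|R_T|\le1$, this adds at most $1/(4n)$ to the expected regret.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:W}}

\emph{Step 1: linear equations in signs.}
Write the circuits with NAND gates. Encode true and false by $+1$ and $-1$, and
add a variable $\chi_1$ that stands for true. For a gate with inputs $a,b$ and
output $c$, introduce fresh variables $a',b',c',e$ and the equations
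\[
a'=a,\qquad b'=b,\qquad c'=c,\qquad a'+b'+c+c'-e-\chi_1=0 .
\]
When $\chi_1=1$, they have a solution in signs exactly when $c$ is the NAND of
$a$ and $b$. Require also that the output of the circuit equal $\chi_1$.

After padding, this gives homogeneous systems $B_\beta\chi=0$ in the same number
$d$ of variables. Their solutions in $\{\pm1\}^d$ with $\chi_1=1$ correspond to
the accepting computations of $C_\beta$. Let $\chi_I$ consist of $\chi_1$
followed by the variables that encode $u$, and put
\[
A_+\chi=(\chi_I,\,B_+\chi,\,0),\qquad A_-\chi=(\chi_I,\,0,\,B_-\chi).
\]
The entries of $A_\pm$ are in $\{0,\pm1\}$, with at most six nonzero entries in
each row. If $u\in\cU_\beta$, some sign vector $\chi$ satisfies
$A_\beta\chi=(1,\wt u,0,0)$, where $\wt u$ is $u$ written in signs.

If the pair is disjoint, then $A_+\chi\ne A_-\chi'$ for all sign vectors
$\chi,\chi'$. Otherwise, after negating both if necessary, they would be
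accepting computations of the two circuits on the same $u$.

\emph{Step 2: an inequality between sums of absolute values.}
We list linear forms in $z=(z^+,z^-)\in\R^d\times\R^d$, with repetitions, and
let $E$ index the list.
\begin{itemize}
\item $E_\beta$ consists of $14$ copies of $z_i^\beta$ for each $i\ge2$, and
$14(d-1)+1$ copies of $z_1^\beta$.
\item $E_0$ consists of $14$ copies of $z_i^\beta+z_1^\beta$ and of
$z_i^\beta-z_1^\beta$ for each $i\ge2$ and each $\beta$, together with $14$
copies of each coordinate of $A_+z^++A_-z^-$. We call the latter \emph{links}.
\end{itemize}
Let $f(z)\in\R^E$ be the vector of values of these forms. Put
$t_\beta=|z_1^\beta|$ and
\[
\eta=\sum_\beta\sum_{i\ge2}\bigl||z_i^\beta|-t_\beta\bigr|+\|A_+z^++A_-z^-\|_1 .
\]
The identity $|a+b|+|a-b|-|a|-|b|=\bigl||a|-|b|\bigr|$ gives
\begin{equation}\label{eq:forms}
\|f(z)_{E_+}\|_1+\|f(z)_{E_-}\|_1-\|f(z)_{E_0}\|_1=t_++t_--14\eta .
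\end{equation}

Suppose that the pair is disjoint. Let $\chi$ and $\chi'$ be sign vectors of
$z^+$ and $-z^-$, with arbitrary signs at zero entries. The double sum in $\eta$
equals $\|z^+-t_+\chi\|_1+\|z^-+t_-\chi'\|_1$, and therefore
$\|t_+A_+\chi-t_-A_-\chi'\|_\infty\le\eta$. The first row gives
$|t_+-t_-|\le\eta$. Since $A_+\chi-A_-\chi'$ is a nonzero integer vector,
\[
t_+\le t_+\|A_+\chi-A_-\chi'\|_\infty
\le\eta+|t_+-t_-|\,\|A_-\chi'\|_\infty\le7\eta .
\]
Likewise $t_-\le7\eta$. So \eqref{eq:forms} is nonpositive for every $z$.

\emph{Step 3: the matrix.}
Designate one copy of each variable $z_i^\beta$ in $E_\beta$. For $x\in\R^E$,
let $z(x)$ be read from the designated coordinates, and define
$Wx=x-f(z(x))$. The designated rows of $W$ vanish, and all entries are in
$\{0,\pm1\}$. For a disjoint pair, Step~2 and the triangle inequality give
\[
\|x_{E_+}\|_1+\|x_{E_-}\|_1-\|x_{E_0}\|_1\le\|Wx\|_1\qquad\text{for all }x .
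\]
Applying this to $x-x'$ proves (b), because
\begin{align*}
D_+(x)+D_-(x')&=\bigl(\|x_{E_+}\|_1-\|x'_{E_+}\|_1\bigr)
+\bigl(\|x'_{E_-}\|_1-\|x_{E_-}\|_1\bigr)-\|x_{E_0}\|_1-\|x'_{E_0}\|_1\\
&\le\|(x-x')_{E_+}\|_1+\|(x-x')_{E_-}\|_1-\|(x-x')_{E_0}\|_1 .
\end{align*}

Let $b(u)$ equal $-(1,\wt u,0,0)$ on each of the $14$ blocks of links, and zero
elsewhere. If $u\in\cU_\beta$, let $z^\beta$ be the sign vector $\chi$ of Step~1
and let $z^{-\beta}=0$. Let $x$ be $f(z)$ with its links replaced by zero. Then
$Wx=b(u)$, $\|x\|_\infty\le2$, and $x_{E_{-\beta}}=0$. Finally,
$\|x_{E_\beta}\|_1=28(d-1)+1$ and $\|x_{E_0}\|_1=28(d-1)$, so $D_\beta(x)=1$.
This proves (a).\qed

\end{document}
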